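\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A Short Proof of Exact Boundary Controllability\\ for the Ideal Magneto-hydrodynamic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kukavica, Novack, and Vicol proved that the ideal MHD system in a square is exactly controllable from two opposite sides, with a spatially constant magnetic force if the mean horizontal magnetic fields do not both vanish. We give a short proof of their theorem. A fast uniform flow sweeps the magnetic field and the vorticity out of the square together, and the potential flow left behind is stopped by an explicit formula. In particular, the controllability of the Euler equations is not used.
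\end{abstract}

\section{Introduction}
Let $\Omega=(0,1)^2$ and $e_x=(1,0)$. We study the ideal magneto-hydrodynamic (MHD) system
\begin{subequations}\label{eq:mhd}
\begin{align}
\partial_t u+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=0\,,\label{eq:u}\\
\partial_t B+u\cdot\nabla B-B\cdot\nabla u&=h(t)e_x\,,\label{eq:B}\\
\Div u=\Div B&=0\,,\\
u^2|_{y=0,1}=B^2|_{y=0,1}&=0\,,
\end{align}
\end{subequations}
where $u=(u^1,u^2)$ is the velocity, $B=(B^1,B^2)$ the magnetic field, and $p$ the pressure. The usual, unforced equations correspond to $h\equiv0$. Their local theory in bounded domains with impermeable boundary can be found in \cite{Schmidt,Secchi}. Here nothing is prescribed on the sides $\{x=0,1\}$, and the traces of the solution on these sides are the controls.

\subsection{Main result and comments}
Fix an integer $r\geq3$. We call a vector field $v\in H^r(\Omega)$ \emph{admissible} if $\Div v=0$ and $v^2|_{y=0,1}=0$, and we write
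\[
\mean{v}=\int_\Omega v^1\,dx\,dy\,.
\]
The following theorem is due to Kukavica, Novack, and Vicol \cite[Theorem~1.1]{KNV}.

\begin{theorem}\label{th:main}
Let $T>0$, and let $u_0,B_0,u_1,B_1$ be admissible. There exist $h\in C_c^\infty(0,T)$ and a solution $(u,B)\in C([0,T];H^r(\Omega))$ of \eqref{eq:mhd} with
\[
(u,B)|_{t=0}=(u_0,B_0)\,,\qquad (u,B)|_{t=T}=(u_1,B_1)\,.
\]
If $\mean{B_0}=\mean{B_1}=0$, then one may take $h\equiv0$.
\end{theorem}

As observed in \cite{KNV}, integrating \eqref{eq:B} over $\Omega$ gives $\frac{d}{dt}\mean{B}=h$, so the force is indispensable when $\mean{B_0}\neq\mean{B_1}$. We do not address the question, raised there, of whether it can be omitted when the two means are equal and nonzero.

Boundary controllability of the Euler equations was established by Coron \cite{Coron93,Coron96} in two dimensions and by Glass \cite{Glass} in three. For MHD in a rectangle, Rissel and Wang \cite{RW} obtained controllability up to a harmonic gradient in \eqref{eq:B}. The proof of Theorem~\ref{th:main} in \cite{KNV} constructs small solutions near a uniform flow in a periodic channel, uses this flow to expel $B$, and then invokes the controllability of the Euler equations. More general domains were treated later by Rissel \cite{Rissel} and by Kukavica and O\.za\'nski \cite{KO}. The latter paper includes a new proof in two dimensions, based on a conformal map to a periodic channel and on a local existence theorem obtained by analytic approximation. Its strategy is again to remove $B$ and leave the velocity to the Euler theory.

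Our proof is shorter for three reasons.
\begin{itemize}
\item Where $B$ vanishes, the vorticity is transported. Hence the flow that expels $B$ also expels the vorticity, provided that both fields are extended with compact support up to a constant. What remains is a potential flow, which can simply be switched off. This replaces the Euler controllability theorem.
\item We work in the infinite strip, where the Dirichlet Laplacian is invertible. The iteration then carries no mean value constraints, and \eqref{eq:B} follows because a harmonic function in $H^1_0$ is zero. This replaces the periodic De~Rham lemma, the div-curl lemma, and the comparison of two pressures in \cite{KNV}.
\item The lifespan does not depend on the background flow, so large data are handled directly, with no rescaling.
\end{itemize}
From \cite{KNV} we keep the time reversal, the extension by stream functions, the iteration on the Els\"asser vorticities, and the plan of first removing $\mean{B}$ and then expelling $B$. Flushing a rectangle with a uniform flow also appears in \cite{RW} and, using the infinite strip, in \cite{CMSZ}. The fact that time-dependent potential flows solve the Euler equations is the starting point of Coron's return method \cite{Coron93,Coron96}. Apart from basic facts about Sobolev spaces and the Laplacian, the only result we quote is the solvability of the linear transport equation in $H^s(\R^2)$.

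\subsection{Simplifications and setup}\label{ss:setup}
We build the solution from finitely many pieces, each of which is continuous in time with values in $H^r(\Omega)$ and $C^1$ in time with values in $H^{r-1}(\Omega)$. Pieces whose states agree at the junctions concatenate to a solution of \eqref{eq:mhd}, although the pressure may jump at those times.

It suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] \emph{Every admissible pair $(u_0,B_0)$ can be driven to $(0,0)$ in an arbitrarily short time, with a smooth force $h$ that vanishes near both ends of the time interval, and with $h\equiv0$ if $\mean{B_0}=0$.}
\end{itemize}
Indeed, \eqref{eq:mhd} is invariant under $(u,B,p,h)(t)\mapsto(-u,-B,p,h)(T-t)$. Apply $(*)$ to $(u_0,B_0)$ and to $(-u_1,-B_1)$, in times less than $T/2$. Reverse the second solution, and let the fluid stay at rest in between.

Let $S=\R\times(0,1)$, $\nabla^\perp=(-\partial_y,\partial_x)$, and $\curl v=\partial_xv^2-\partial_yv^1$. By the Poincar\'e inequality and elliptic regularity, the Dirichlet Laplacian has a bounded inverse $\Delta_D^{-1}\colon H^k(S)\to H^{k+2}(S)\cap H^1_0(S)$ for every integer $k\geq0$. Thus $K=\nabla^\perp\Delta_D^{-1}$ satisfies
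\begin{equation}\label{eq:K}
\|Kf\|_{H^{k+1}(S)}\lesssim\|f\|_{H^k(S)}\,,\qquad \Div Kf=0\,,\qquad \curl Kf=f\,,\qquad (Kf)^2|_{y=0,1}=0\,.
\end{equation}
Moreover, $\mean{Kf}=-\int_\Omega\partial_y\Delta_D^{-1}f=0$. Unless indicated otherwise, norms are taken over $S$, and constants depend only on~$r$.

\subsection{Outline}
We prove $(*)$ in three steps, each of which takes as little time as we wish.
\begin{enumerate}
\item In Section~\ref{ss:first} we solve \eqref{eq:mhd} in $S$ for a short time and use the force to reach $\mean{B}=0$.
\item In Section~\ref{ss:second} we reach a state with $B=0$ and $\curl u=0$ in $\Omega$, using no force.
\item In Section~\ref{ss:third} we bring this state to rest, again using no force.
\end{enumerate}

\section{Proof of Theorem~\ref{th:main}}
\subsection{First step: extension, local existence, and removal of the mean}\label{ss:first}
This step rests on the next two statements.

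\begin{lemma}[Extension to the strip]\label{lem:ext}
If $v$ is admissible, then there is $f\in H^{r-1}(S)$ such that $v=\mean{v}e_x+Kf$ in $\Omega$, and both $f$ and $Kf$ vanish for $x\notin(-1,2)$.
\end{lemma}

\begin{proposition}[Local existence, uniformly in the background flow]\label{prop:local}
Given $\omega_0,j_0\in H^{r-1}(S)$, there are $\tau_0,M>0$ with the following property. For every $\tau\in(0,\tau_0]$ and all $U,H\in C^\infty([0,\tau])$, there exist
\[
\omega,j\in C([0,\tau];H^{r-1}(S))\cap C^1([0,\tau];H^{r-2}(S))
\]
with initial values $\omega_0,j_0$, such that $|K\omega|\leq M$ on $[0,\tau]\times S$ and
\begin{equation}\label{eq:ansatz}
u=U(t)e_x+K\omega\,,\qquad B=H(t)e_x+Kj
\end{equation}
solve \eqref{eq:mhd} in $S$ with $h=H'$.
\end{proposition}

The point is that $\tau_0$ and $M$ are chosen before $U$ and $H$. For $U$, this reflects Galilean invariance.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
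Write $v-\mean{v}e_x=\nabla^\perp\psi$ with $\psi\in H^{r+1}(\Omega)$. Since $\partial_x\psi=v^2$, the function $\psi$ is constant on $\{y=0\}$ and on $\{y=1\}$. The two constants differ by $\int_\Omega\partial_y\psi=0$, so we may take both to be zero. Extend $\psi$ to $-1<x<2$ by the usual higher order reflections in $x$, and multiply by a function in $C_c^\infty(-1,2)$ of $x$ alone that equals $1$ on $[0,1]$. Both operations preserve the zero values on $\{y=0,1\}$. The result is a function $\psi\in H^{r+1}(S)\cap H^1_0(S)$, and $f=\Delta\psi$ satisfies $Kf=\nabla^\perp\psi$.
\end{proof}

For the proposition we need the standard linear transport theory, in the following form.

\begin{lemma}[Linear transport]\label{lem:transport}
Let $v=c(t)e_x+w$, where $c\in C([0,\tau])$ and $w\in L^\infty(0,\tau;H^r(S))$, with $\Div w=0$ and $w^2|_{y=0,1}=0$. For $f_0\in H^{r-1}(S)$ and $g\in L^\infty(0,\tau;H^{r-1}(S))$, the problem
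\[
\partial_tf+v\cdot\nabla f=g\,,\qquad f|_{t=0}=f_0
\]
has a unique solution $f\in C([0,\tau];H^{r-1}(S))$, and
\begin{equation}\label{eq:high}
\|f\|_{L^\infty H^{r-1}}\leq Ce^{C\tau\|w\|_{L^\infty H^r}}\bigl(\|f_0\|_{H^{r-1}}+\tau\|g\|_{L^\infty H^{r-1}}\bigr)\,,
\end{equation}
with $C$ independent of $c$. Moreover, every $f\in C([0,\tau];H^{r-1}(S))$ that solves the problem with a right side $g\in L^\infty L^2$ obeys
\begin{equation}\label{eq:low}
\|f\|_{L^\infty L^2}\leq\|f_0\|_{L^2}+\tau\|g\|_{L^\infty L^2}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The substitution $x\mapsto x+\int_0^tc$ preserves all the norms and reduces the lemma to the case $c=0$. On $\R^2$, for any $w\in L^\infty(0,\tau;H^r(\R^2))$, the existence of a solution in $C([0,\tau];H^{r-1}(\R^2))$ satisfying \eqref{eq:high} is classical \cite[Theorems~3.14 and~3.19]{BCD}. Apply this to Sobolev extensions of $w,f_0,g$, and restrict to $S$. Finally, $\int_S fw\cdot\nabla f=0$, which gives \eqref{eq:low} and hence uniqueness.
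\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For vector fields $a$ and $b$ we have
\[
\curl(a\cdot\nabla b)=a\cdot\nabla\curl b+Q(a,b)\,,\qquad Q(a,b)=\partial_xa\cdot\nabla b^2-\partial_ya\cdot\nabla b^1\,.
\]
We look for the Els\"asser vorticities $\theta^\pm=\omega\pm j$, with initial values $\theta_0^\pm=\omega_0\pm j_0$. Given a pair $\theta=(\theta^+,\theta^-)$, set $z^\pm=(U\pm H)e_x+K\theta^\pm$, and use Lemma~\ref{lem:transport} to solve
\begin{equation}\label{eq:iteration}
\partial_t\eta^\pm+z^\mp\cdot\nabla\eta^\pm=-Q(z^\mp,z^\pm)\,,\qquad \eta^\pm|_{t=0}=\theta_0^\pm\,.
\end{equation}
Note that $Q(z^\mp,z^\pm)$ does not involve $U$ or $H$.

\smallskip
\emph{The map $\theta\mapsto\eta$ has a fixed point.} Let $X$ be the set of pairs with $\|\theta\|_{L^\infty H^{r-1}}\leq R$, equipped with the distance of $L^\infty L^2$. It is complete, by weak lower semicontinuity of the $H^{r-1}$ norm. Since $H^{r-1}$ is an algebra, \eqref{eq:K} and \eqref{eq:high} give, for $\theta\in X$,
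\[
\|\eta\|_{L^\infty H^{r-1}}\leq C_0e^{C_0\tau R}\bigl(\|\theta_0\|_{H^{r-1}}+\tau R^2\bigr)\,.
\]
Fix $R=2C_0\|\theta_0\|_{H^{r-1}}+1$. Then $\eta\in X$ whenever $\tau$ is small in terms of $R$. Next, let $\bar\theta\in X$ give rise to $\bar z$ and $\bar\eta$, and put $\delta^\pm=z^\pm-\bar z^\pm=K(\theta^\pm-\bar\theta^\pm)$. Then
\[
(\partial_t+z^\mp\cdot\nabla)(\eta^\pm-\bar\eta^\pm)=-\delta^\mp\cdot\nabla\bar\eta^\pm-Q(\delta^\mp,z^\pm)-Q(\bar z^\mp,\delta^\pm)\,.
\]
By $H^1\subset L^4$ and $H^2\subset L^\infty$, the $L^2$ norm of the right side is bounded by a constant times
\[
\|\delta\|_{L^4}\|\nabla\bar\eta\|_{L^4}+\|\nabla\delta\|_{L^2}\bigl(\|\nabla z\|_{L^\infty}+\|\nabla\bar z\|_{L^\infty}\bigr)\lesssim R\|\theta-\bar\theta\|_{L^2}\,.
\]
So \eqref{eq:low} yields $\|\eta-\bar\eta\|_{L^\infty L^2}\lesssim\tau R\|\theta-\bar\theta\|_{L^\infty L^2}$, and the map is a contraction of $X$ for all $\tau\leq\tau_0(R)$. Its fixed point $\theta=\eta$ lies in $C([0,\tau];H^{r-1})$ by Lemma~\ref{lem:transport}, and then in $C^1([0,\tau];H^{r-2})$ by \eqref{eq:iteration}. Set $\omega=\frac12(\theta^++\theta^-)$ and $j=\frac12(\theta^+-\theta^-)$. Then $|K\omega|\lesssim R$, which determines $M$.

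\smallskip
\emph{The fixed point solves \eqref{eq:mhd}.} Define $u$ and $B$ by \eqref{eq:ansatz}, so that $z^\pm=u\pm B$. By \eqref{eq:K}, they are divergence-free and tangent to $\partial S$. Equation \eqref{eq:iteration} says that the two fields $\partial_tz^\pm+z^\mp\cdot\nabla z^\pm$ are curl-free. Half their sum is $\partial_tu+u\cdot\nabla u-B\cdot\nabla B$. This is a gradient because $S$ is simply connected, and \eqref{eq:u} follows. Half their difference is
\[
\partial_tB+u\cdot\nabla B-B\cdot\nabla u=H'e_x+\nabla^\perp\zeta\,,\qquad \zeta=\Delta_D^{-1}\partial_tj+u^1B^2-u^2B^1\,,
\]
where we used $\Div u=\Div B=0$. Taking the curl gives $\Delta\zeta=0$. Also $\zeta\in H^1_0(S)$, since $u^2,B^2\in H^1_0(S)$ and $u^1,B^1\in W^{1,\infty}(S)$. Hence $\zeta=0$, which is \eqref{eq:B}.
\end{proof}

We can now carry out the first step, which is skipped if $\mean{B_0}=0$. By Lemma~\ref{lem:ext}, write
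\begin{equation}\label{eq:data}
u_0=\mean{u_0}e_x+K\omega_0\,,\qquad B_0=\mean{B_0}e_x+Kj_0\qquad\text{in }\Omega\,.
\end{equation}
Apply Proposition~\ref{prop:local} with any $\tau\leq\tau_0$, with $U\equiv\mean{u_0}$, and with $H$ equal to $\mean{B_0}$ near $t=0$ and to $0$ near $t=\tau$. Restricted to $\Omega$, the solution starts at $(u_0,B_0)$ and ends at an admissible pair with $\mean{B(\tau)}=\mean{Kj(\tau)}=0$. The force $h=H'$ belongs to $C_c^\infty(0,\tau)$.

\subsection{Second step: expelling the magnetic field and the vorticity}\label{ss:second}
Restart the clock, and call the current state in $\Omega$ again $(u_0,B_0)$, so that $\mean{B_0}=0$. Extend it afresh by Lemma~\ref{lem:ext}, as in \eqref{eq:data}. The extended magnetic field $Kj_0$ and the vorticity $\omega_0$ then vanish on $S_-=S\cap\{x<-1\}$. Let $\tau_0$ and $M$ be given by Proposition~\ref{prop:local} for these data, take any $\tau\leq\tau_0$, and choose
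\[
H\equiv0\,,\qquad U(0)=\mean{u_0}\,,\qquad \int_0^\tau U\,dt=3+M\tau\,.
\]
The resulting solution is unforced. Since $H^2\subset L^\infty$, both $u$ and $B$ are $C^1$ on $[0,\tau]\times\overline S$, with bounded derivatives. As $u$ is tangent to $\partial S$, its flow $\Phi_t$ is a $C^1$ family of diffeomorphisms of $S$.

Along each trajectory, \eqref{eq:B} is the linear homogeneous ODE
\[
\frac{d}{dt}(B\circ\Phi_t)=(B\cdot\nabla u)\circ\Phi_t\,.
\]
Therefore $B(t)=0$ on the open set $\Phi_t(S_-)$. On this set the curl of \eqref{eq:u} reads $\partial_t\omega+u\cdot\nabla\omega=0$. The function $\omega$ is continuous and belongs to $H^1((0,\tau)\times S)$, so the chain rule gives $\partial_t(\omega\circ\Phi_t)=0$ on $S_-$. Thus $\omega(t)=0$ on $\Phi_t(S_-)$ as well.

Since $u^1\geq U-M$, every particle moves to the right by at least $3$ during $[0,\tau]$. A particle that is in $\Omega$ at time $\tau$ therefore started in $S_-$, that is, $\Omega\subset\Phi_\tau(S_-)$. We conclude that
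\[
B(\tau)=0\qquad\text{and}\qquad\curl u(\tau)=0\qquad\text{in }\Omega\,.
\]

\subsection{Third step: stopping the potential flow}\label{ss:third}
The admissible field $u(\tau)|_\Omega$ is curl-free, so it equals $\nabla\phi$ for some $\phi\in H^{r+1}(\Omega)$. Take any $\tau'>\tau$ and a smooth function $\chi$ with $\chi(\tau)=1$ and $\chi(\tau')=0$. On $[\tau,\tau']\times\Omega$, set
\[
u=\chi(t)\nabla\phi\,,\qquad B=0\,,\qquad p=-\chi'(t)\phi-\tfrac12\chi(t)^2|\nabla\phi|^2\,.
\]
This solves \eqref{eq:mhd} with $h=0$ and vanishes at $t=\tau'$, apart from the pressure. Concatenating the three steps proves $(*)$, and with it Theorem~\ref{th:main}.\qed

\end{document}
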